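\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\oX}{{\overline X}}
\newcommand{\nrm}{|\cdot|}

\title[Optimal vanishing theorems on ball quotients]{Optimal vanishing theorems for
automorphic bundles on non--compact ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which irreducible automorphic bundles have vanishing cohomology, in a given
degree, on the toroidal compactifications $(\oX,D)$ of all non--compact congruence ball
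quotients of dimension $n\ge 2$. In particular, for $n\ge 6$ and $r\ge 1$ the group
$$
H^0(\oX, S^r\Omega^1_{\oX}(\log D)(-D)\otimes (K_{\oX}+D)^{-m/(n+1)})
$$
vanishes on all of them if and only if $m\ge r-2$. The previously known range was
$m\ge r$. We also show that the new range fails for non--congruence subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

On a compact ball quotient surface with $K_X=L^{3}$, the bundle
$S^r\Omega^1_X\otimes L^{-m}$ has no sections when $m\ge r\ge 1$. M\"uller-Stach, Ye and
Zuo \cite{myz} carried this theorem of Miyaoka \cite{miyaoka} over to arithmetic surfaces
with cusps, in the form
\begin{equation}\label{main}
H^0(\oX, S^r\Omega^1_{\oX}(\log D)(-D)\otimes L^{-m})=0 .
\end{equation}
A later theorem of Lan \cite{lan} gives \eqref{main} for $m\ge r\ge1$ in every dimension,
even without the twist by $-D$. Here we find the exact range of \eqref{main}. From dimension
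four on, the twist by $-D$ produces additional vanishing, for arithmetic reasons. We then
solve the same problem for all Schur functors and all cohomological degrees.

Let $E$ be an imaginary quadratic field and $V$ a Hermitian space over $E$ of signature
$(n,1)$, with $n\ge 2$. Throughout, $\Gamma\subset SU(V)(\Q)$ is a neat arithmetic subgroup.
Up to finite covers, the varieties $X=\Gamma\backslash\B_n$ are all the non--compact
arithmetic ball quotients. The boundary $D$ of the toroidal compactification $\oX$ is a
disjoint union of abelian varieties with negative normal bundles. Let $L$ be the canonical
extension of the tautological line bundle, so that $L^{n+1}=K_{\oX}+D$. For integers
$\lambda_1\ge\dots\ge\lambda_n$ and $k$ we put
$$
\sH=\Omega^1_{\oX}(\log D)\otimes L^{-1},\qquad \sE_{\lambda,k}=S^\lambda\sH\otimes L^k ,
$$
where $S^\lambda$ is the Schur functor. These are the irreducible automorphic bundles. Since
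$\det\sH=L$, any one entry of $\lambda$ can be normalized to be zero.

\medskip
We begin with the result for symmetric powers. Define
$$
\delta(V)=\begin{cases}
0 & \text{if } n=2,3,\\
1 & \text{if } n=4, \text{ or if } n=5 \text{ and } -\det V \text{ is not a norm from } E,\\
2 & \text{if } n\ge 6, \text{ or if } n=5 \text{ and } -\det V \text{ is a norm from } E.
\end{cases}
$$

\begin{theorem}\label{thmsym}
Fix $V$, and let $r\ge 1$ and $m\in\Z$. Then \eqref{main} holds for all congruence subgroups
$\Gamma\subset SU(V)(\Q)$ if and only if $m\ge r-\delta(V)$.
\end{theorem}

For a general Schur functor the answer depends on the multiplicities in $\lambda$. A
\emph{run of length $b$} in a sequence is a block of $b$ consecutive equal entries. It need
not be maximal.

\begin{theorem}\label{thmcusp}
Let $\lambda_n=0$ and let $\ell$ be the number of non--zero entries of $\lambda$. There is an
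$n$--dimensional congruence ball quotient with $H^0(\oX,\sE_{\lambda,k}(-D))\neq0$ if and
only if one of the following holds:
\begin{itemize}
\item[(i)] $k\ge \ell+2$;
\item[(ii)] $k\in\{\ell,\ell+1\}$ and $k\ge\lfloor (n-k)^2/4\rfloor$;
\item[(iii)] $k\in\{\ell,\ell+1\}$, and $n-k=a+b$ for some $1\le a\le b$ such that
$(\lambda_1,\dots,\lambda_k)$ contains $a$ disjoint runs of length $b$.
\end{itemize}
The field $E$ can be prescribed.
\end{theorem}

For example, if $1\le p<n$, then $\Omega^p_{\oX}(\log D)(-D)$ has no sections on any
congruence quotient exactly when $2p<n-1$. For the bundles without twist we show that Lan's
bound is attained in every weight and every degree below $n$:

\begin{theorem}\label{thmcan}
Fix $V$ and $0\le q<n$. Normalize $\lambda_{n-q}=0$, and let $p$ be the number of positive
entries of $\lambda$. If $k<p$, then $H^q(\oX,\sE_{\lambda,k})=0$ for all $\Gamma$ (Lan). If
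$k\ge p$, then $H^q(\oX,\sE_{\lambda,k})\ne0$ for some congruence subgroup $\Gamma$.
\end{theorem}

The Serre dual of $H^q(\oX,\sE(-D))$ is $H^{n-q}(\oX,\sE^\vee\otimes L^{n+1})$. So
Theorems~\ref{thmcusp} and~\ref{thmcan} together cover all degrees, with and without the
twist. Finally, the congruence hypothesis cannot be dropped:

\begin{theorem}\label{thmnc}
Fix $V$, and let $\lambda_n=0$ and $k\ge\ell+1$. Then $H^0(\oX,\sE_{\lambda,k}(-D))\ne0$ for
some arithmetic $\Gamma$. In particular, \eqref{main} with $m=r-2$ fails for some arithmetic
subgroup of every $SU(V)$.
\end{theorem}

For non--congruence groups this leaves only the weight $k=\ell$, which is $m=r-1$ in
\eqref{main}. We do not know whether the new vanishing persists there.

\medskip
The bound $k\ge\ell$ is the condition for the associated lowest weight module to be unitary;
compare Ma \cite{ma} for orthogonal groups. The new vanishing thus takes place inside the
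unitary range. To prove it we follow a strategy of Bergeron, Millson and M{\oe}glin
\cite{bmm}: a very non--tempered representation has a large block in its Arthur parameter,
and is therefore a theta lift. We detect the block by a trivial zero, as in
Luo--Rudnick--Sarnak \cite{lrs}, and then study when the lift can be cuspidal. The
cuspidality of Arthur packets was studied in other settings by M{\oe}glin \cite{moe3} and
Jiang--Liu \cite{jl}.

Non--vanishing in cohomological weights goes back to Kazhdan, Borel--Wallach
\cite[Ch.~VIII]{bw} and Li \cite{li92}. Horinaga, Maeda and Yamauchi \cite{hmy} used the
multiplicity formula to construct scalar cusp forms of weight $n$ and full level. The proof
of Theorem~\ref{thmnc} adds positivity to an idea of Hill \cite{hill} and Stover--Toledo
\cite{st}, who express $c_1(L)$ through cup products of classes of degree one.

Theorems~\ref{thmsym}, \ref{thmcusp} and~\ref{thmnc} use the endoscopic classification for
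unitary groups \cite{mok,cz1,cz2}. The inputs which were assumed in \cite{mok} are supplied
by the preprints \cite{agikms} and \cite{hd}.

\section{General remarks about theta lifts and Arthur parameters}

In this section we state the results from the literature that we need.

\subsection{Cusp forms}

Let $\lambda_n=0$. An irreducible representation of $U(n,1)$ is \emph{of type $(\lambda,k)$}
if it is a holomorphic lowest weight module with lowest $U(n)\times U(1)$--type
$(\lambda_1+c,\dots,\lambda_n+c;\,c-k)$ for some $c$. Its infinitesimal character is the
multiset
\begin{equation}\label{inf}
I+c+\tfrac n2,\qquad I=\{\lambda_1-1,\dots,\lambda_n-n,\,-k\}.
\end{equation}
A \emph{string of length $b$} is a set $\{x,x+1,\dots,x+b-1\}$.

The sections of $\sE_{\lambda,k}$ are holomorphic automorphic forms, and those of
$\sE_{\lambda,k}(-D)$ are the cusp forms. At neat level, the Shimura variety of $U(V)$ is a
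finite union of congruence quotients $X$. Hence $H^0(\oX,\sE_{\lambda,k}(-D))\neq0$ for some
congruence subgroup if and only if $U(V)$ has a cuspidal automorphic representation $\pi$
with $\pi_\infty$ of type $(\lambda,k)$. We then say that \emph{$V$ has cusp forms of type
$(\lambda,k)$}.

\subsection{Theta lifts}

Write $V$ as the sum of a hyperbolic plane and a definite space $V_0$ of dimension $n-1$. Let
$W$ be a skew--Hermitian space of dimension $h\le n$. The theta correspondence depends on
conjugate self--dual Hecke characters $\chi_V,\chi_W$ of $E$, of signs $(-1)^{n+1}$ and
$(-1)^h$. We write $\nrm$ for the normalized absolute values of $E$, and $\times,\rtimes$ for
normalized parabolic induction.

\smallskip
{\bf (T1)} \emph{The real place} \cite{kv,prz}. We remove the twists by powers of
$\det^{1/2}$ which come from $\chi_V,\chi_W$. Let $W$ have signature $(h_+,h_-)$. Every
$U(n)$--type of the Weil representation has highest weight
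$\alpha+\frac{h_+-h_-}2(1,\dots,1)$, where $\alpha$ has at most $h_+$ positive and at most
$h_-$ negative entries. The infinitesimal character of every lift to $U(n,1)$ contains the
string of length $n+1-h$ centred at $0$.

If $h_-=0$ we call $W$ \emph{positive}, and we normalize the weights of $U(h)$ so that the
vacuum has weight $0$. For $\ell\le h$, the weight $(\lambda_1,\dots,\lambda_h)$ lifts to the
representation of type $(\lambda,h)$ with $c=h/2$, and it has a non--zero lift to $U(n-1)$.
For $\ell<h$ and $j>0$, the weight $(\lambda_1,\dots,\lambda_{h-1},-j)$ lifts to type
$(\lambda,h+j)$, and its lift to $U(n-1)$ is zero.

\smallskip
{\bf (T2)} \emph{The finite places.} At a split place, lifts to a larger group are non--zero.
At a non--split place $v$ there are two Witt towers of each parity. The dimensions at which an
irreducible representation $\sigma$ of $U(W_v)$ first occurs in them are
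$$
h-l(\sigma)\quad\text{and}\quad h+l(\sigma)+2
$$
for an integer $l(\sigma)\ge-1$ \cite{sz}. If $\sigma$ is supercuspidal, then a non--zero lift
is supercuspidal exactly at the first occurrence \cite[Ch.~3]{mvw}.

Let $\sigma$ be the Langlands quotient of $\delta_1\times\dots\times\delta_s\rtimes\tau$, with
$\tau$ tempered. Write $[x,y]$ for the essentially square integrable representation with
support $\chi_V\nrm^x,\chi_V\nrm^{x+1},\dots,\chi_V\nrm^y$, and $S_j$ for the irreducible
$j$--dimensional representation of $SL_2$. By Atobe--Gan \cite[Thm.~4.1]{ag}, the parameter of
$\tau$ contains $\chi_V\boxtimes S_j$ for all $0<j\le l(\tau)$ with $j\equiv l(\tau)\bmod 2$.
By Baki\'c--Hanzer \cite{bh}, $l(\sigma)=l(\tau)+2t$ with $t\ge0$, and the $\delta_i$ include
segments
$$
[x_1,y_1],\dots,[x_t,y_t]\quad\text{with}\quad y_i=\tfrac{l(\tau)-1}2+i,\quad x_1<\dots<x_t .
$$
In particular, a given $\sigma$ has $l(\sigma)\ge1$ for only finitely many choices of
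$\chi_{V,v}$.

\smallskip
{\bf (T3)} \emph{The tower property} \cite[\S3]{wu1}. The constant term of a theta function
for $(V,W)$ is a theta function for $(V_0,W)$, on which $GL_1(E)$ acts by
$\chi_W\nrm^{h/2}$. The modulus character is $\nrm^n$. So if $W$ is positive, the global lift
$\theta_V(\sigma)$ is cuspidal exactly when $\theta_{V_0}(\sigma)=0$, and it is square
integrable when $h<n$. The underlying map of local Weil representations is surjective. By (T1)
and Frobenius reciprocity, a representation of type $(\lambda,k)$ with $\max(1,\ell)\le k<n$
therefore embeds in $\xi\nrm^{-(n-k)/2}\rtimes\tau$, where $\xi$ is a power of $z/\sqrt{z\bar z}$
and $\tau$ is a representation of $U(n-1)$. It is thus the Langlands quotient of
\begin{equation}\label{lq}
\xi\nrm^{(n-k)/2}\rtimes\tau .
\end{equation}

{\bf (T4)} \emph{Poles} \cite{wu1,wu2}. Let $\pi$ be cuspidal on $U(V)$ and let $\chi$ be a
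conjugate self--dual Hecke character. If $L^S(s,\pi\times\chi^{-1})$ has a pole at
$s=(e+1)/2>1$, then $\pi$ has a non--zero lift to some $U(W)$ with $\dim W\le n+1-e$. For $W$
of minimal dimension this lift is an irreducible cuspidal representation $\sigma$, and
$\theta_V(\sigma)=\pi$.

\subsection{Arthur parameters}

The following statements concern spaces of Witt index at most one. Chen and Zou
\cite{cz1,cz2} deduce them from \cite{mok} and from Li's theory of low rank representations
\cite{li97}.

\smallskip
{\bf (A1)} A discrete automorphic representation $\pi$ has a parameter
$\psi=\boxplus_i\,\mu_i[b_i]$. The $\mu_i$ are unitary conjugate self--dual cuspidal
representations of general linear groups over $E$, and
$\mu[b]=\mu\nrm^{(b-1)/2}\boxplus\dots\boxplus\mu\nrm^{(1-b)/2}$. The parameter gives almost
all Satake parameters of $\pi$, and its infinitesimal character. The latter is thus a disjoint
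union of strings, of which $\mu_i[b_i]$ contributes $\deg\mu_i$ of length $b_i$. If $\sigma$ on
$U(W)$ has parameter $\chi_V\otimes\psi'$, then a discrete lift of $\sigma$ to $U(V)$ has
parameter $\chi_W\otimes(\psi'\boxplus1[n+1-h])$.

By the non--vanishing theorem of Jacquet--Shalika \cite{js}, for every unitary Hecke character
$\chi$,
\begin{equation}\label{js}
L^S(s,\mu[b]\otimes\chi)\ \text{ has no zero with }\ {\rm Re}(s)\ge(b+1)/2 .
\end{equation}

{\bf (A2)} Each localization $\psi_v$ has a packet $\Pi(\psi_v)$ of representations of the
local unitary groups of the given dimension. Its members are the unitary representations whose
theta lift to a large quasi--split unitary group $H$ lies in Mok's packet of $\psi_v^+$. Here
$\psi_v^+$ is a twist of $\psi_v\oplus\eta[M]$, for a character $\eta$ and an integer $M$ which
may be taken as large as we please. For finite $v$ these lifts exhaust Mok's packet. Each member
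has a \emph{label}, which is a character of the component group of $\psi_v$.

Let $\pi_v$ be local representations, almost all unramified, and let the space at infinity
have Witt index at most one. Then $\otimes\pi_v$ is a discrete automorphic representation with
parameter $\psi$, for some global space, if and only if all $\pi_v$ lie in $\Pi(\psi_v)$ and the
product of their labels is Arthur's character $\epsilon_\psi$.

If $\psi_\infty$ is an Adams--Johnson parameter, then $\Pi(\psi_\infty)$ contains the
representation of the compact unitary group with the same infinitesimal character; see
\cite[\S1.4]{cz2} and the results of Cossutta and M{\oe}glin--Renard quoted there.

\smallskip
{\bf (A3)} A definite unitary group has an automorphic representation with prescribed
component at infinity, prescribed discrete series at finitely many non--split places, and a
supercuspidal component at one split place. This follows from the limit multiplicity formula
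\cite{clozel,shin}. By (A2) its parameter is a single cuspidal $\mu$, whose local components
are the base changes of those of the representation.

\begin{lemma}\label{rallis}
Let $W$ be positive and let $\sigma$ be an automorphic representation of $U(W)$ with parameter
$\boxplus\,\mu_i[b_i]$. Let $V'$ be $V_0$ or $V$, and put $g=\dim V'-\dim W$. If $b_i\le g$ for
all $i$ and all local lifts of $\sigma$ to $V'$ are non--zero, then $\theta_{V'}(\sigma)\ne0$.
\end{lemma}

\begin{proof}
By (T3) we may assume that the lift is cuspidal. We use the Rallis inner product formula
\cite[\S11]{gqt}; see \cite{ichino,li92} for the convergent range. Up to a non--zero constant,
it expresses the inner product of two lifts as the value at $s=g/2$ of
$$
L^S(s+\tfrac12,\sigma\times\chi_V^{-1})\prod_{v\in S}Z_v(s),
$$
where the $Z_v$ are local doubling integrals. The first factor has no zero there, by
\eqref{js}. Since the local lifts are non--zero, the data can be chosen so that no $Z_v$ has a
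zero there. For finite $v$ this is \cite[Prop.~11.6]{gqt}. At infinity $U(W)$ is compact, and
the integral is given by the projection onto the $\sigma_\infty$--isotypic part.
\end{proof}

Let $v$ be finite and non--split. We write the summands of $\psi_v$ as
$\rho\boxtimes S_a\boxtimes S_b$, with Arthur's $SL_2$ last. A representation \emph{has the
exponents} $(\xi_1,\dots,\xi_t)$ if it embeds in $\xi_1\times\dots\times\xi_t\rtimes\pi'$ for
some $\pi'$. The next lemma is contained in the work of M{\oe}glin.

\begin{lemma}\label{moeglin}
Let $\chi$ be a conjugate self--dual character of $E_v^\times$.

{\rm (a)} Let $0<x\le y$, where $\chi\boxtimes S_{2y+1}$ has the same sign as $\psi_v$. Suppose
that a member of $\Pi(\psi_v)$ has the exponents
$(\chi\nrm^{-x},\chi\nrm^{-x-1},\dots,\chi\nrm^{-y})$. Then $\psi_v$ has a summand
$\chi\boxtimes S_a\boxtimes S_b$ with $0\le b-a\le 2y\le a+b-2$.

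{\rm (b)} If the restriction of $\psi_v$ to the diagonal $SL_2$ is a discrete parameter, then
every character of the component group is a label.

{\rm (c)} Suppose in addition that $\psi_v$ is the sum of $\chi\boxtimes S_1\boxtimes S_d$, of
$\chi\boxtimes S_a\boxtimes S_b$ with $a\le b$ and $a+b=d-1$, and of characters. Then some member
of $\Pi(\psi_v)$ has no exponent $\xi\nrm^{-(d-1)/2}$ with $\xi$ unitary.
\end{lemma}

\begin{proof}
By Kudla's filtration, a sequence of exponents which are small compared with $M$ is inherited
by the lift to $H$, up to the twist \cite[\S5]{ag}. So we may work with $\psi_v^+$ on the
quasi--split group $H$. There (a) follows from \cite[2.7]{moe2}; see also \cite[Prop.~8.3]{xu}.
The inequality $b-a\le2y$ excludes the summand $\eta[M]$.

In the situation of (b) the packet is described in \cite{moe1}. For each summand put
$j=\min(a,b)$. A member is given by an integer $0\le t\le j/2$ and a sign $\epsilon$ for each
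summand. Up to a fixed character, its label on that summand is
$\epsilon^j(-1)^{\lfloor j/2\rfloor+t}$. The only condition is on the product of these signs,
and it can be met by adjusting the sign of $\eta[M]$. This gives (b).

For (c), take all $t=0$. The member is then the Aubert dual of a discrete series whose parameter
is the diagonal restriction. Its signs alternate along $S_{b-a+1},S_{b-a+3},\dots,S_{d-2}$. We
are free to give $\chi\boxtimes S_d$ the sign opposite to that of $\chi\boxtimes S_{d-2}$. The
discrete series then has no exponent $\xi\nrm^{(d-1)/2}$ \cite{mt}, and Aubert duality gives (c).
\end{proof}

\section{The cohomology of the bundles $\sE_{\lambda,k}$ in degrees below $n$}\label{seccan}

In this section we prove Theorem~\ref{thmcan}. The classes will be cup products of theta series
and their conjugates, and we detect them on the boundary.

\subsection{The bundles near a cusp}\label{cusp}

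Let $v_n\in V$ be an isotropic vector defining a cusp, with boundary component $A$. Complete it
to a basis $v_0,\dots,v_n$ of $V\otimes_\Q\R$, where $v_0,v_n$ is a hyperbolic pair and
$v_1,\dots,v_{n-1}$ is an orthonormal basis of its complement. Let $x_0,\dots,x_n$ be the dual
basis. The ball consists of the lines spanned by
$$
v_0+\sum_{i=1}^n z_iv_i,\qquad 2\,{\rm Re}(z_n)+\sum_{i<n}|z_i|^2<0 .
$$
This vector trivializes $L$, and $z_1,\dots,z_{n-1}$ are linear coordinates on $A$. The bundle
$\sH$ is the annihilator of $L$ in the flat bundle $V^\vee$, and $x_i-z_ix_0\in\sH$ corresponds
to $dz_i$. The frame
$$
e_i=dz_i\quad(i<n),\qquad e_n=dz_n+\sum_{i<n}\bar z_i\,dz_i
$$
is invariant under the unipotent radical. It extends to a smooth frame of $\sH$ near $A$.

In this frame the Dolbeault operator of $\sE_{\lambda,k}|_A$ is
$\bar\partial+\sum_{i<n}d\bar z_i\wedge N_i$, where $N_i\in\mathfrak{gl}_n$ is the elementary
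matrix sending $e_n$ to $e_i$. The bundle has a filtration with trivial quotients, so the forms
with constant coefficients compute its cohomology. In particular,
$H^0(A,S^r\sH\otimes L)$ is the space of polynomials of degree $r$ in $e_1,\dots,e_{n-1}$.

\subsection{Classes of degree zero and one}

\begin{lemma}\label{basic}
Let $r\ge0$ and $1\le i<n$. For a small congruence subgroup there are

{\rm (a)} a section of $S^r\sH\otimes L$ which restricts to $e_i^r$ on $A$, and

{\rm (b)} a class in $H^1(\oX,S^r\sH^\vee)$ which restricts to $d\bar z_i\otimes(e_i^\vee)^r$ on $A$.
\end{lemma}

\begin{proof}
(a) Let $W$ be positive of dimension one. By (T1), the theta series whose archimedean datum
has weight $r$ give sections of $S^r\sH\otimes L$. Their constant terms are the theta series of
weight $r$ for $V_0$. These are not all zero: choose a rational point at which the archimedean
Schwartz function does not vanish, and let the finite Schwartz function be the characteristic
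function of a small neighbourhood of it. So the restrictions to $A$ span a non--zero subspace of
$S^r\langle e_1,\dots,e_{n-1}\rangle$. It is stable under the Zariski dense group $U(V_0)(\Q)$,
hence it is the whole space.

(b) Let $f$ be such a theta series restricting to $e_i^{r+1}$. Through the inclusion
$S^{r+1}\sH\otimes L\subset\Omega^1_X\otimes S^r\sH$ we view it as a $1$--form with values in the
flat bundle $S^rV^\vee$. By symmetry, $df$ is a holomorphic section of $\Omega^2_X\otimes S^r\sH$.
It corresponds to vectors killed by $\mathfrak p^-$ in the irreducible module generated by $f$,
outside the lowest $K$--type. Hence $df=0$.

Near any cusp, let $f_0$ be the average of $f$ under the circle action given by the centre of the
unipotent radical. It is a constant polynomial in $e_1,\dots,e_{n-1}$. A connected group acts
trivially on cohomology, so $f-f_0$ is exact near the cusp. Using cut--off functions we get a
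smooth closed form $f'$ on $X$ which equals $f_0$ near every cusp.

The Hermitian form identifies the conjugate of $V^\vee$ with $V$. For $j<n$ it takes
$x_j-z_jx_0$ to $v_j-\bar z_jv_n$, whose image in $V/L=\sH^\vee$ is $e_j^\vee$. Project the
$(0,1)$--part of $\overline{f'}$ to $S^r\sH^\vee$. The result is $\bar\partial$--closed and has
constant coefficients near every cusp, so it extends smoothly to $\oX$. Near $A$ it equals
$d\bar z_i\otimes(e_i^\vee)^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmcan}}

Note that $p+q<n$. The bundle $\sE_{\lambda,p}$ is the term of degree $p$ in the dual BGG complex
of the local system $S^\nu V^\vee$, where
$$
\nu=(\lambda_1-1,\dots,\lambda_p-1,0,\lambda_{p+1},\dots,\lambda_n).
$$
Equivalently, it is the $p$--th cohomology sheaf of the logarithmic Higgs complex. For such a
bundle, \cite[Thm.~4.1]{lan} states that $H^q(\oX,\sE_{\lambda,p}\otimes L^{-j})=0$ whenever
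$j>0$ and $p+q<n$. This is the first assertion.

Let $k\ge p$. By Lemma~\ref{basic} there are classes restricting on $A$ to
$$
e_i^{\lambda_i}\quad(1\le i\le p),\qquad
d\bar z_i\otimes(e_i^\vee)^{-\lambda_{i+1}}\quad(n-q\le i<n),
$$
and a section of $L$ restricting to $1$. Multiply these classes and the $(k-p)$--th power of that
section. The product restricts to $d\bar z_{n-q}\wedge\dots\wedge d\bar z_{n-1}\otimes t$, where
$t$ lies in a tensor product $T$ of symmetric powers of $\C^n$ and of its dual.

There is a $GL_n$--map $T\to S^\lambda\C^n$ which does not kill $t$. Indeed, a permutation of the
basis turns $t$ into
$\bigotimes_{i\le p}e_i^{\lambda_i}\otimes\bigotimes_{i>n-q}(e_i^\vee)^{-\lambda_i}$. Elements of
$T^\vee$ are polynomials in $p$ vectors and $q$ covectors. The appropriate monomial in the leading
principal minors of the vectors and the trailing principal minors of the covectors is an
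eigenvector of weight $-\lambda$ for the lower triangular group. It generates a copy of
$(S^\lambda\C^n)^\vee$ and takes the value $1$ on this tensor.

We obtain a class in $H^q(\oX,\sE_{\lambda,k})$ which restricts to
$d\bar z_{n-q}\wedge\dots\wedge d\bar z_{n-1}\otimes t'$. Here $t'\ne0$ has the weight
$$
\lambda'=(\lambda_1,\dots,\lambda_{n-q-1},\lambda_{n-q+1},\dots,\lambda_n,0),
$$
which is a permutation of $\lambda$. Suppose the restriction were exact. Then $t'$ would lie in the
sum of the images of the $N_i$ with $n-q\le i<n$. For one such $i$, lowering $\lambda'_i$ by one
and raising $\lambda'_n$ by one would give a weight of $S^\lambda\C^n$. Since
$\lambda'_i\le0=\lambda'_n$, this weight would be longer than $\lambda$, which is impossible. \qed

\section{Cusp forms on congruence quotients: Vanishing theorems}

In this section we show that the conditions of Theorem~\ref{thmcusp} are necessary. Put
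$d=n+1-k$. In the first two subsections we assume
\begin{equation}\label{hyp}
\begin{gathered}
k\in\{\ell,\ell+1\},\qquad k\ge1,\qquad d\ge4,\\
(\lambda_1,\dots,\lambda_k)\text{ has no run of length }d-2 .
\end{gathered}
\end{equation}

\subsection{The real place}

\begin{lemma}\label{strings}
The multiset $I$ does not contain two disjoint strings of length $d-1$. If it contains a string of
length $e\ge d$ with smallest element $-n+u$, then $0\le u\le d-3$. If moreover $k=\ell+1$, then
$u=0$ and $e=d$.
\end{lemma}

\begin{proof}
The multiset $I$ is the disjoint union of $\{\lambda_i-i\}_{i\le k}$ and the string
$\{-n,\dots,-k\}$ of length $d$. Strings in the first set correspond to runs, so they have length
at most $d-3$.

If $k=\ell$, the first set lies above $-k$. A string of length at least $d-1$ then lies in the
interval $[-n,-k+d-3]$, where $I$ has at most $2d-3$ elements. If $k=\ell+1$, the first set
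consists of $-k$ and of numbers $\ge-k+2$. Such a string then lies in $[-n,-k]$, where $I$ has
$d+1<2d-2$ elements. All assertions follow.
\end{proof}

\begin{lemma}\label{real}
Suppose that a representation of type $(\lambda,k)$ is the theta lift of a representation of
$U(h_+,h_-)$ with $h=h_++h_-\le k$. Then $(h_+,h_-)=(k,0)$, and the latter representation has
weight $(\lambda_1,\dots,\lambda_k)$.
\end{lemma}

\begin{proof}
By (T1), the infinitesimal character \eqref{inf} contains the string of length $e=n+1-h\ge d$
centred at $0$. With $u$ as in Lemma~\ref{strings}, this means $-n+u+c+n/2=-(e-1)/2$, that is,
$c=h/2-u$. For the lowest $K$--type, the weight $\alpha$ of (T1) is therefore
$$
\alpha=\lambda+(h_--u)(1,\dots,1).
$$
If $h_->u$, it has $n>h_+$ positive entries. If $h_-<u$, it has at least $n-\ell\ge d-1>h_-$
negative entries. Hence $h_-=u$ and $\alpha=\lambda$, so that $h_+\ge\ell$.

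For $k=\ell$ this forces $(h_+,h_-)=(k,0)$. For $k=\ell+1$ the same follows from $u=0$ and $e=d$.
Now $c=k/2$, and (T1) together with Howe duality identifies the weight.
\end{proof}

\subsection{Cusp forms are theta lifts}

\begin{prop}\label{lift}
Assume \eqref{hyp}, and let $\pi$ be a cuspidal representation of $U(V)$ with $\pi_\infty$ of type
$(\lambda,k)$. Then $\pi=\theta_V(\sigma)$, where $\sigma$ has weight
$(\lambda_1,\dots,\lambda_k)$ on a positive space $W$ of dimension $k$. Moreover, there is a finite
non--split place $v$ such that $V_v$ is the first occurrence of $\sigma_v$ in its tower. In
particular $l(\sigma_v)=d-2$.
\end{prop}

\begin{proof}
Put $s_0=(d-1)/2$ and fix a split prime $\mathfrak p\bar{\mathfrak p}$. Consider the unitary Hecke
characters $\chi'$ which are ramified at $\mathfrak p$, unramified at $\bar{\mathfrak p}$, and have
$\chi'_\infty=\xi^{-1}$, with $\xi$ as in \eqref{lq}. No twist of $\chi'$ by a power of $\nrm$ is
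conjugate self--dual. Hence the complete standard $L$--function $L(s,\pi\times\chi')$ is entire
\cite[Thm.~9.1]{yamana}. Its local factors have no zeros, and they are multiplicative with respect to
the Langlands classification \cite{yamana}. By \eqref{lq}, the factor at infinity contains
$\Gamma_\C(s-s_0)$. It follows that
\begin{equation}\label{zero}
L^S(s_0,\pi\times\chi')=0\quad\text{for all these }\chi' .
\end{equation}

Let $\boxplus\,\mu_i[b_i]$ be the parameter of $\pi$. By \eqref{js}, a summand with $b_i\le d-2$
does not contribute to this zero. So some $b_i\ge d-1$. By (A1) and Lemma~\ref{strings} there is
exactly one such summand, and it has the form $\chi[e]$ for a character $\chi$.

Suppose that $e=d-1$. Then \eqref{zero} gives $L(\frac12,\chi\chi')=0$ for all our $\chi'$. But by
Rohrlich \cite{rohrlich}, a Hecke $L$--function has infinitely many twists by characters of finite
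order, unramified at a given finite set of primes, which do not vanish at a given point. This is a
contradiction, so $e\ge d$.

By \eqref{js}, $L^S(s,\pi\times\chi^{-1})$ has a pole at $s=(e+1)/2$. Then (T4) gives
$\pi=\theta_V(\sigma)$ with $\dim W\le k$, and Lemma~\ref{real} gives the first assertion.

Since $\pi$ is cuspidal, $\theta_{V_0}(\sigma)=0$. The infinitesimal character of $\sigma$ is a
translate of $\{\lambda_i-i\}_{i\le k}$. So all summands in the parameter of $\sigma$ have
$b_i\le d-3$, whereas $\dim V_0-\dim W=d-2$. By Lemma~\ref{rallis}, some local lift of $\sigma$ to
$V_0$ vanishes. By (T1) and (T2), this happens at a finite non--split place $v$. The lift to $V_v$
is non--zero, so $k+l(\sigma_v)+2=n+1$.
\end{proof}

\subsection{Proof of the vanishing in Theorem~\ref{thmcusp}}

Suppose that $V$ has cusp forms of type $(\lambda,k)$ and that (i), (ii) and (iii) all fail. By
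Theorem~\ref{thmcan} we have $k\ge\ell$. Also $k\ge1$, since ${\mathcal O}_{\oX}(-D)$ has no
sections. The failure of (ii) gives $d\ge4$, and the failure of (iii) for $a=1$ gives the rest of
\eqref{hyp}. Take $\sigma$ and $v$ from Proposition~\ref{lift}, and apply (T2) to $\sigma_v$.

Put $j=l(\tau)+1\ge0$, so that $n-k=j+2t$. The parameter of $\tau$ has dimension at least
$(j-1)+(j-3)+\dots=\lfloor j^2/4\rfloor$.

\smallskip
{\bf Case 1.} $t=0$ or $x_t\le0$.

If $t>0$, then $y_t=(n-k)/2-1$, so the last segment has length at least $(n-k)/2$. The earlier
segments are at least as long. Each segment contributes twice its length to $\dim W$. Hence, also
for $t=0$,
$$
k\ \ge\ \lfloor j^2/4\rfloor+t(j+2t)\ \ge\ \lfloor j^2/4\rfloor+t(j+t)\ =\ \lfloor(n-k)^2/4\rfloor .
$$
This is (ii), a contradiction.

\smallskip
{\bf Case 2.} $t>0$ and $x_t>0$.

Among the segments $[x,y]$ in the standard module of $\sigma_v$ with $x>0$ and $y\in y_t+\Z$, choose
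one with $y$ maximal. A segment linked to it and with larger centre would have larger $x$ and larger
$y$, so there is none. We can therefore move $[x,y]$ to the front of the standard module. Passing to
the subrepresentation form of the Langlands classification, we see that $\sigma_v$ has the exponents
$(\chi_V\nrm^{-x},\dots,\chi_V\nrm^{-y})$.

Since $2y+1\equiv d\bmod2$, the sign of $\chi_V\boxtimes S_{2y+1}$ is $(-1)^{k-1}$, and
Lemma~\ref{moeglin}(a) applies. The parameter of $\sigma$ thus has a local summand
$\chi_V\boxtimes S_{a'}\boxtimes S_{b'}$ with $a'\le b'$ and $a'+b'\ge2y_t+2=n-k$. It comes from a
global summand $\mu[b']$ with $\deg\mu\ge a'$. By (A1), $(\lambda_1,\dots,\lambda_k)$ has $a'$
disjoint runs of length $b'$. Then (iii) holds with $b=\min(b',n-k-1)$ and $a=n-k-b$, again a
contradiction. \qed

\section{Cusp forms on congruence quotients: Non--vanishing theorems}

In this section we construct cusp forms in the three cases of Theorem~\ref{thmcusp}, and we deduce
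Theorem~\ref{thmsym}.

\subsection{Two lemmas on global lifts}

\begin{lemma}\label{twist}
Let $W$ be positive and let $\sigma$ be an automorphic representation of $U(W)$ with all
$b_i\le\dim V-\dim W$. Assume that $\sigma_\infty$ has a non--zero lift to $U(n,1)$. Then
$\theta_V(\sigma)\ne0$ after a change of $\chi_V$. This change can be taken trivial at infinity and at
all non--split places where the local lift was already non--zero.
\end{lemma}

\begin{proof}
The local lift vanishes at only finitely many places. These are non--split and have
$l(\sigma_v)\ge1$. By (T2), a change of $\chi_{V,v}$ makes the lift non--zero. The compact group
$\prod U(1)(\Q_v)$, taken over all non--split places including infinity, injects into
$U(1)(\Q)\backslash U(1)({\mathbb A})$. So its characters extend to automorphic characters, and the
local changes can be made globally without affecting the other non--split places. Now apply
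Lemma~\ref{rallis}.
\end{proof}

\begin{lemma}\label{construct}
Let $W$ be positive of dimension at most $n$, and let $\sigma_\infty$ lift to a representation of type
$(\lambda,k)$. Assume that the lift of $\sigma_\infty$ to $U(n-1)$ is zero, or that $V_v$ is the first
occurrence of a supercuspidal representation $\sigma_v$ of $U(W_v)$ at some finite non--split place $v$.
Then $V$ has cusp forms of type $(\lambda,k)$.
\end{lemma}

\begin{proof}
Globalize the given components by (A3). Lemma~\ref{twist} gives $\theta_V(\sigma)\ne0$. One local lift
to $V_0$ is zero, so $\theta_V(\sigma)$ is cuspidal by (T3).
\end{proof}

\subsection{Case (i): an obstruction at infinity}

Take $\dim W=\ell+1\le n$ and the weight $(\lambda_1,\dots,\lambda_\ell,\ell+1-k)$. Its last entry is
negative. By (T1) and Lemma~\ref{construct}, every $V$ has cusp forms of type $(\lambda,k)$.

\subsection{Case (ii): a chain of supercuspidal representations}\label{chain}

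Fix a finite non--split place $v$, and let $g\in\{0,1\}$ have the parity of $d$. We construct local
spaces $Y_0,\dots,Y_J$, alternately Hermitian and skew--Hermitian and ending with a Hermitian one, with
$$
\dim Y_0=k-\lfloor(n-k)^2/4\rfloor,\qquad \dim Y_{i+1}-\dim Y_i=g+2i .
$$
The last difference is to be $d$. Since $(d-2)+(d-4)+\dots=\lfloor(n-k)^2/4\rfloor$, we then have
$\dim Y_{J-1}=k$ and $\dim Y_J=n+1$.

Start with a supercuspidal representation $\tau_0$ of $U(Y_0)$. After a twist, (T2) gives
$l(\tau_0)=-g$. So $\tau_0$ has a first occurrence $\tau_1$ on a space $Y_1$ of the required dimension.
Inductively, $\tau_i$ is supercuspidal and $\tau_{i-1}$ is its first occurrence in the tower of
$Y_{i-1}$. Let $(Y_{i+1},\tau_{i+1})$ be its first occurrence in the other tower. By (T2) the difference
of dimensions increases by two, as required.

Choose $V$, and a positive $W$, with $V_v=Y_J$ and $W_v=Y_{J-1}$. Lemma~\ref{construct}, applied to
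$\tau_{J-1}$ and the weight $(\lambda_1,\dots,\lambda_k)$, gives cusp forms of type $(\lambda,k)$.

If $n$ is even, this works for every $V$. Indeed, multiplying the Hermitian forms by a non--norm and the
skew--Hermitian forms by its inverse changes the class of $Y_J$.

\subsection{Case (iii): the multiplicity formula}

Here $d=a+b+1\ge3$. Fix two finite non--split places $v,v'$. We consider a parameter
$$
\psi'=\mu[b]\boxplus\chi_1\boxplus\dots\boxplus\chi_{k-ab}
$$
of the following kind. The representation $\mu$ is obtained by (A3) from a definite unitary group in $a$
variables, and it is the Steinberg representation at $v$ and $v'$. The $\chi_i$ are conjugate self--dual
characters of sign $(-1)^{d-1}$, which are non--trivial and pairwise distinct at both $v$ and $v'$.

We choose the components at infinity so that $\chi_V\otimes\psi'$ has the infinitesimal character of the
representation of $U(k)$ of weight $(\lambda_1,\dots,\lambda_k)$. This is possible because the $a$ runs
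give $a$ disjoint strings of length $b$. After the twist by $\chi_V$ is removed, their centres are distinct
elements of $\frac{a-1}2+\Z$, as required for $U(a)$. Put
$$
\psi=\chi_W\otimes(\psi'\boxplus1[d]).
$$
For both $\chi_V\otimes\psi'$ and $\psi$, the global component group maps isomorphically to the one at
$v'$, and Lemma~\ref{moeglin}(b) applies there. So the sign condition in (A2) can always be met by the
choice of the member at $v'$.

First apply (A2) to $\chi_V\otimes\psi'$. We get an automorphic representation of weight
$(\lambda_1,\dots,\lambda_k)$ on a positive space. By Lemma~\ref{twist} and (T3), it has a non--zero square
integrable lift to $U(V)$, after a change of $\chi_V$ which is trivial at infinity. The parameter of this
lift agrees with $\psi$ at infinity. Hence $\Pi(\psi_\infty)$ contains a representation $\pi_\infty$ of
$U(n,1)$ of type $(\lambda,k)$.

Now apply (A2) to $\psi$, with this $\pi_\infty$ and with $\pi_v$ as in Lemma~\ref{moeglin}(c). We get a
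discrete automorphic representation $\pi$ for some Hermitian space of signature $(n,1)$. If $\pi$ were not
cuspidal, its constant term would embed it in a representation $\xi'\nrm^{-s}\rtimes\tau'$ with $\xi'$
unitary and $s>0$. By \eqref{lq} and the uniqueness of Langlands data at infinity, $s=(d-1)/2$. This
contradicts the choice of $\pi_v$. So $\pi$ is cuspidal, and the proof of Theorem~\ref{thmcusp} is
complete. \qed

\subsection{Proof of Theorem~\ref{thmsym}}

We have $\lambda=(r,0,\dots,0)$, $\ell=1$ and $k=r-m$. We must show that $V$ has cusp forms of this type
exactly when $k>\delta(V)$.

Theorem~\ref{thmcusp} gives vanishing for $k\le0$, for $k=1$ and $n\ge4$, and for $k=2$ and $n\ge6$. Let
$n=5$ and $k=2$. Then $-\det V$ is a norm if and only if $V$ is split at all finite places. Condition
\eqref{hyp} holds with $d=4$. If there is a cusp form, Proposition~\ref{lift} gives a place $v$ with
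$l(\sigma_v)=2=\dim W$. The tower opposite to that of $V_v$ then contains the zero space, so $V_v$ is not
split. This proves the vanishing for $k\le\delta(V)$.

For $k\ge3$ we are in Case (i), which applies to every $V$. Multiplication by a section of $L$ raises $k$
by one. So it remains to treat $(n,k)=(2,1),(4,2),(3,1),(5,2)$, all of which satisfy (ii). In the first two
cases $n$ is even, and \S\ref{chain} applies to every $V$. In the last two, the spaces $Y_i$ have dimensions
$0,1,4$ and $0,0,2,6$ respectively. Hence $Y_J$ is the non--split space, and the construction applies as soon
as $V$ is non--split at some finite place. For $n=5$ this is the condition $\delta(V)=1$. For $n=3$ it always
holds, by the product formula, since the discriminant is negative at infinity. \qed

\section{Cusp forms for non--congruence subgroups}

In this section we prove Theorem~\ref{thmnc}. By Theorem~\ref{thmcan}, $\sE_{\lambda,k-1}$ has a non--zero
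section at some level. So it suffices to find an arithmetic group for which $H^0(\oX,L(-D))\ne0$. For $n=2$
this was done in \S\ref{chain}. From now on let $n\ge3$.

\subsection{Effective Hecke correspondences}

\begin{lemma}\label{hecke}
Let $\Gamma$ be a small congruence subgroup. There is a non--zero sum $T$ of Hecke correspondences, with
non--negative integer coefficients, which kills $H^1(\oX,\Q)$ and maps the image of $H^2(\oX,\Q)$ in
$H^2(X,\Q)$ into $\Q\,c_1(L)$.
\end{lemma}

\begin{proof}
The conditions on the coefficients are rational and linear, so it suffices to find non--negative real
coefficients. Smooth forms on $\oX$ of degree less than $n$ are square integrable on $X$. The classes in
question are therefore represented by $L^2$--harmonic forms. These come from finitely many discrete
automorphic representations $\pi$ of $U(V)$, with regular integral infinitesimal character \cite{bg}. The
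one--dimensional ones contribute only $c_1(L)$. It suffices to kill each of the others by a non--negative
Hecke operator, using a different prime for each, and to take the product.

Let $p$ be a split prime outside the level. Consider the eigenvalues on $\pi$ of the non--negative spherical
functions of integral one and compact support on $SL_{n+1}(\Q_p)$. They form a convex set $C_p\subset\C$ which
is closed under multiplication. If $z$ is not a positive real number, then $0$ lies in the convex hull of the
powers of $z$. So either $0\in C_p$ or $C_p\subset\R_{>0}$. Assume that the second alternative holds for almost
all such $p$. We have to show that $\pi$ is one--dimensional.

Let $\alpha=(\alpha_0,\dots,\alpha_n)$ be the Satake parameter at such a prime. The character of any
representation of $PGL_{n+1}(\C)$ is the Satake transform of a non--negative function \cite{kato}, so it is
positive at $\alpha$. Apply this to the products of a Schur polynomial with suitable powers of $\sum\alpha_i$ and
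$\prod\alpha_i$. It follows that $\sum\alpha_i\ne0$, and that all Schur polynomials are positive at $\alpha$ once
$\alpha$ is rescaled to make $\sum\alpha_i>0$. The Toeplitz matrix of $\prod(1+\alpha_it)$ is then totally
non--negative, and all $\alpha_i$ are positive by \cite{asw}. Thus the original $\alpha_i$ all have the same
argument.

Let $\boxplus\,\mu_i[b_i]$ be the parameter of $\pi$. The $\mu_i$ are regular algebraic up to twist, hence
tempered \cite{caraiani}. So at almost all split primes, all Satake parameters of all the $\mu_i$ coincide. Then
$L^S(s,\mu_i\times\mu_j^\vee)$ has a pole of order $\deg\mu_i\cdot\deg\mu_j$ at $s=1$. Hence all $\mu_i$ equal one
character $\chi$. The strings in the infinitesimal character are now concentric, and by regularity there is only
one. The parameter is $\chi[n+1]$, and $\pi$ is one--dimensional by strong approximation.
\end{proof}

\subsection{Proof of Theorem~\ref{thmnc}}

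By \S\ref{cusp}, the sections of $\sH\otimes L=\Omega^1_{\oX}(\log D)$ have no residues. Apply
Lemma~\ref{basic}(a) with $r=1$ at each cusp of some congruence subgroup, and pass to a small normal congruence
subgroup. The Albanese map of $\oX$ is then non--constant on every boundary component. Let $\vartheta$ be the
pull--back to $X$ of a symmetric ample line bundle on the Albanese variety, and take $T$ from Lemma~\ref{hecke}.

In ${\rm Pic}(X)_\Q$, the class $T\vartheta$ is a multiple of $L$ modulo the image of ${\rm Pic}^0(\oX)_\Q$. The
correspondence $T$ kills this image and multiplies $L$ by its degree. So $T^2\vartheta$ is a rational multiple of
$L$. On a suitable finite cover $X_1$, the class $T^2\vartheta$ becomes a sum $\sum f_i^*\vartheta$ for finite
\'etale maps $f_i:X_1\to X$. Take the product of their compositions with the Albanese map, and pass to a multiple
of the line bundle. We obtain a morphism $\varphi:\oX_1\to B$ to an abelian variety, a symmetric very ample line
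bundle $\Theta$ on $B$, and an integer $c$ with
$$
\varphi^*\Theta\cong L^c\quad\text{on }X_1 .
$$
The map $\varphi$ is non--constant on every boundary component. It is also non--constant on a general complete
intersection curve in the Baily--Borel compactification. Such a curve avoids the cusps, so $c>0$.

Pull back the isogeny $[c]:B\to B$ along $\varphi$. On a component of the resulting \'etale cover of $X_1$ we have
$\varphi=[c]\circ\beta$, and hence $\beta^*\Theta^{c^2}\cong L^c$. The torsion line bundle
$\beta^*\Theta^c\otimes L^{-1}$ becomes trivial on a further finite \'etale cover $X'=\Gamma'\backslash\B_n$. The
map $\beta$ extends to $\overline{X'}$, since $B$ is an abelian variety. Therefore
$$
\beta^*\Theta^c\cong L\Big(-\sum_i m_iD'_i\Big)
$$
for some integers $m_i$, where the $D'_i$ are the boundary components. On $D'_i$ the left hand side is nef and not
numerically trivial, while $L$ is trivial and the normal bundle is negative. Hence all $m_i\ge1$. Since the left
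hand side is globally generated, $L(-D')$ has a non--zero section. \qed

\end{document}
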